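\documentclass[a4paper, 10pt]{amsart}

\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a characterization of class groups]{A short proof of a characterization of class groups \\ via sets of lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Krull monoids, class groups, sets of lengths, zero-sum sequences, cross number}

\subjclass[2020]{11B30, 11R27, 13A05, 20M13}

\begin{abstract}
Let $H$ be a Krull monoid with class group $G$ and with prime divisors in all classes. Geroldinger and Zhong showed that the sets of lengths of $H$ determine $G$ when $G \cong C_n^r$ with $n \ge 2$ and $r \le \max\{2, (n+2)/6\}$, the groups $C_2$, $C_2^2$, and $C_3$ being excepted. We give a short elementary proof, which includes the ranks one and two and works in Zhong's larger range $r \le n-3$. The long analysis of minimal non-half-factorial sets in the earlier proofs is replaced by one cancellation argument. The only result quoted from zero-sum theory is the value of the Davenport constant of a few small $p$-groups.
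\end{abstract}

\maketitle

\section{Introduction and Main Result} \label{1}

Let $H$ be a Krull monoid with class group $G$ and with prime divisors in all classes, for instance the monoid of nonzero integers of a number field. The set of lengths $\mathsf L(a)$ of a nonunit $a \in H$ consists of those $k$ for which $a$ is a product of $k$ irreducible elements, and units are given the set of lengths $\{0\}$. The family of all these sets is the same for $H$ as for the monoid of zero-sum sequences over $G$ (\cite[Theorem 3.4.10]{Ge-HK06}), and it is denoted by $\mathcal L(G)$. The Characterization Problem concerns the passage in the other direction.

\begin{enumerate}
\item[] Can a finite abelian group $G$ be recovered, up to isomorphism, from $\mathcal L(G)$?
\end{enumerate}

The coincidences $\mathcal L(C_1) = \mathcal L(C_2)$ and $\mathcal L(C_3) = \mathcal L(C_2^2)$ are expected to be the only obstructions. This is known for cyclic groups and elementary $2$-groups (\cite[Section 7.3]{Ge-HK06}) and for groups of rank two (\cite{Sc09, Ge-Sc19}). Geroldinger and Zhong \cite[Theorem 1.1]{Ge-Zh17} established it for $C_n^r$ with $r \le \max\{2, (n+2)/6\}$, quoting the cases $r \le 2$ from earlier work. Zhong \cite{Zh18a, Zh18b} enlarged the range to $r \le n-3$, and he has recently settled all groups $C_n^r$ in \cite{Zh26}, where the case $r \le n-3$ is taken from \cite{Zh18b}.

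This note offers a short and self-contained proof of the theorem of Geroldinger and Zhong. The larger range costs nothing extra, so we include it in the statement.

\begin{theorem} \label{1.1}
Let $n \ge 2$ and $r \ge 1$ be integers with $(n,r) \notin \{(2,1), (2,2), (3,1)\}$ and $r \le \max\{2, n-3\}$; the latter holds in particular if $r \le \max\{2, (n+2)/6\}$. Then every abelian group $G$ with $\mathcal L(G) = \mathcal L(C_n^r)$ is isomorphic to $C_n^r$.
\end{theorem}

The hard part of the proofs in \cite{Ge-Zh17, Zh18a} is an upper bound for the minimal distance of a non-half-factorial LCN-set (the terminology is recalled in Section \ref{2}). The sharper of the two bounds is $\max\{\mathsf r(G) - 1, \lfloor \exp(G)/2 \rfloor - 1\}$ (\cite[Proposition 3.7]{Zh18a}), and it is quoted in \cite{Zh18b, Zh26}. Its proof consists of a reduction by transfer homomorphisms, a division into cases according to the generating subsets, and several pages of nested extremal arguments. Our main contribution is a half-page proof of this bound (Proposition \ref{3.3}). We show that the property of being a product of atoms of cross number one survives cancellation. It can therefore be checked on generators of the \emph{group} of relations, rather than of the monoid, and these generators may be taken with small support.

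A second simplification is that we use a single asymptotic invariant, which is read off directly from $\mathcal L(G)$ and computed by passing to a subsequence. Neither the structure theory of sets of lengths nor the formula for the largest minimal distance from \cite{Ge-Zh16} is needed, and we quote no characterization of groups of small rank.

Several ideas are taken from earlier work. Our invariant is a variant of Zhong's $\rho^*(G,d)$, and comparing such elasticities is the strategy of \cite{Zh18b}. The counting of multiplicities in our cancellation step has forerunners in \cite[Lemma 3.6]{Ge-Zh16} and \cite[Section 3]{Zh18a}. The closest statement to that step is \cite[Lemma 3.2]{Zh26}, which describes the effect of factors $g^{\ord(g)}$ on maximal lengths when the minimal distance is at least $\exp(G)-3$. Further attributions accompany the individual results. Our comparisons refer to the papers just cited; we have not been able to consult the recent monograph \cite{Ge-Gr-Zh26}.

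Section \ref{2} fixes the notation, introduces the invariant, and bounds it from below. Section \ref{3} contains the cancellation argument and the resulting formula for the invariant, and Theorem \ref{1.1} is deduced in Section \ref{4}.

\section{Background on zero-sum sequences and their sets of lengths} \label{2}

We follow the notation of \cite{Ge-HK06}. For integers $a$ and $b$ let $[a,b] = \{x \in \Z \mid a \le x \le b\}$. Let $G$ be an additive abelian group and $G_0 \subset G$. A \emph{sequence} over $G_0$ is an element $S = \prod_{g \in G_0} g^{\mathsf v_g(S)}$ of the free abelian monoid with basis $G_0$. It has length $|S| = \sum_g \mathsf v_g(S)$, sum $\sum_g \mathsf v_g(S) g$, and support $\supp(S) = \{g \mid \mathsf v_g(S) > 0\}$. The sequences with sum zero form a monoid $\mathcal B(G_0)$. Its \emph{atoms} are the minimal nonempty zero-sum sequences, and $\mathcal A(G_0)$ is the set of atoms. For $B \in \mathcal B(G)$, let $\mathsf L(B)$ be the set of all $k$ such that $B$ is a product of $k$ atoms, so that $\mathcal L(G) = \{\mathsf L(B) \mid B \in \mathcal B(G)\}$.

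The \emph{Davenport constant} $\mathsf D(G)$ is the supremum of the lengths $|U|$ of the atoms $U \in \mathcal A(G)$. If $G \cong C_{n_1} \oplus \ldots \oplus C_{n_s}$ with $1 < n_1 \mid \ldots \mid n_s$, then $\mathsf r(G) = s$ and $\exp(G) = n_s$. Olson \cite{Ol69} proved that
\begin{equation} \label{eq:olson}
\mathsf D(G) = 1 + \sum_{i=1}^s (n_i - 1) \quad \text{if $G$ is a $p$-group} \,,
\end{equation}
and we use this only for $s \le 3$ and $n_s \le 4$. The first lemma is well known (compare \cite[Section 7.3]{Ge-HK06}).

\begin{lemma} \label{2.1}
Let $G$ and $G'$ be abelian groups with $\mathcal L(G) = \mathcal L(G')$, where $G'$ is finite and $\mathsf D(G') \ge 3$. Then $G$ is finite and $\mathsf D(G) = \mathsf D(G')$. If one of the two groups embeds into the other, then $G \cong G'$.
\end{lemma}

\begin{proof}
Let $U, V \in \mathcal A(G)$. If $0$ is a term of $UV$, then $\mathsf L(UV) = \{2\}$, and otherwise $\max \mathsf L(UV) \le |UV|/2 \le \mathsf D(G)$. If $|U| \ge 2$ and $V$ consists of the negatives of the terms of $U$, then $|U| \in \mathsf L(UV)$. Hence $\max\{2, \mathsf D(G)\} = \sup\{\max L \mid 2 \in L \in \mathcal L(G)\}$. The same holds for $G'$, and so $\mathsf D(G) = \mathsf D(G') < \infty$.

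Over an infinite group, a sequence without nonempty zero-sum subsequences can always be prolonged to another such sequence, and appending the negative of its sum gives an atom. Thus $G$ is finite. Finally, let $K$ be a proper subgroup of a finite abelian group $K'$ and let $g \in K' \setminus K$. Replacing a term $h$ of an atom over $K$ by the two terms $g$ and $h-g$ yields a longer atom over $K'$. Hence $\mathsf D(K) < \mathsf D(K')$, which proves the last claim.
\end{proof}

Now let $G$ be finite. The \emph{cross number} of a sequence $S$ is $\mathsf k(S) = \sum_g \mathsf v_g(S)/\ord(g)$. For each $g \in G$, the sequence $P_g = g^{\ord(g)}$ is an atom of cross number $1$. If $N \in \N$ is divisible by the orders of all terms of $S$, then $S^N$ is a product of $N \mathsf k(S)$ atoms of the form $P_g$. In particular, for an atom $U$ and such an $N$,
\begin{equation} \label{eq:power}
\{N, N \mathsf k(U)\} \subset \mathsf L(U^N) \,.
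\end{equation}
Let $d \in \N$. We say that $G_0$ is
\begin{itemize}
\item an \emph{LCN-set} if no atom over $G_0$ has cross number less than $1$;
\item \emph{half-factorial modulo $d$} if, for each $B \in \mathcal B(G_0)$, the elements of $\mathsf L(B)$ are congruent to each other modulo $d$.
\end{itemize}
Both properties pass to subsets. The second is the congruence half-factoriality of Chapman and Smith \cite{Ch-Sm90}. (A set is half-factorial if it has this property for every $d$. Otherwise the largest such $d$ is its minimal distance.) We define
\[
\varrho(G,d) = \lim_{k \to \infty} \ \sup \Big\{ \frac{\max L}{\min L} \ \Big| \ L \in \mathcal L(G), \ \min L \ge k, \ L \subset \min L + d\Z \Big\} \,.
\]
The suprema do not increase with $k$, and they are at least $1$ because $\mathsf L(0^k) = \{k\}$. Thus $\varrho(G,d) \ge 1$, and evidently $\varrho(G,d)$ depends only on $\mathcal L(G)$ and $d$. Lower bounds come from two standard examples (see \cite[Propositions 4.1.2 and 6.8.2]{Ge-HK06} and \cite[Lemma 3.6]{Zh18b}).

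\begin{lemma} \label{2.2}
Let $G$ be a finite abelian group, $d \in \N$, and $m \ge 2$.
\begin{enumerate}
\item If $d \le m-2$ and $C_m^{m-d-1}$ embeds into $G$, then $\varrho(G,d) \ge m/(m-d)$.
\item If $C_m^{d+1}$ embeds into $G$, then $\varrho(G,d) \ge 1 + d - d/m$. In particular, $\mathsf r(G) > d$ implies that $\varrho(G,d) \ge 1 + d/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(e_1, \ldots, e_s)$ be a basis of the given subgroup $C_m^s$, all $e_i$ having order $m$. Put $e_0 = -(e_1 + \ldots + e_s)$ in the first case and $e_0 = e_1 + \ldots + e_s$ in the second, and let $G_0 = \{e_0, \ldots, e_s\}$. Besides $e_1^m, \ldots, e_s^m$, the atoms over $G_0$ are
\[
e_0^m \ \text{ and } \ e_0 e_1 \cdots e_s \ \text{ in the first case}, \qquad e_0^j (e_1 \cdots e_s)^{m-j} \ \text{ with } j \in [1,m] \ \text{ in the second}.
\]
In both cases the additive function $f(B) = \mathsf k(B) + \frac{d}{m} \mathsf v_{e_0}(B)$ takes only the values $1$ and $1+d$ on atoms. So every element of $\mathsf L(B)$ is congruent to $f(B)$ modulo $d$, and $G_0$ is half-factorial modulo $d$. The atom $U$ with $\mathsf v_{e_0}(U) = 1$ has cross number $(m-d)/m$ in the first case and $1 + d - d/m$ in the second. Now apply \eqref{eq:power} with large multiples $N$ of $m$.
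\end{proof}

\section{Subsets that are half-factorial modulo a large integer} \label{3}

\begin{center}
\it In this section $G$ is a finite abelian group with $\exp(G) = n \ge 2$, \\
$d$ is an integer with $d \ge \max\{\mathsf r(G), \lfloor n/2 \rfloor\}$, \\
and $G_0 \subset G$ is a nonempty set that is half-factorial modulo $d$.
\end{center}

\medskip
Note that $n \le 2d+1$. We begin with an observation that will be applied three times.

\begin{lemma} \label{3.1}
Let $\kappa$ be the least cross number of an atom over $G_0$, and let $B$ be a product of $t \le d+1$ atoms over $G_0$ of cross number $\kappa$. Then every atom dividing $B$ has cross number $\kappa$.
\end{lemma}

\begin{proof}
Since $\mathsf k(B) = t\kappa$, a factorization of $B$ involving an atom of larger cross number has length $\ell < t$. Then $\ell \le t - d \le 1$. So $B$ is an atom and also a product of $t > 1$ atoms, which is absurd.
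\end{proof}

Identifying a sequence with its vector of multiplicities, we regard $\mathcal B(G_0)$ as a submonoid of the group of relations
\[
\Lambda = \Big\{ x \in \Z^{G_0} \ \Big| \ \sum_{g \in G_0} x_g g = 0 \Big\} \,.
\]
The next lemma holds for arbitrary subsets of $G$. It is known from the theory of separating invariants (see \cite[Section 2]{Do17}), and the device of working one prime at a time also appears in \cite[Lemma 3.3]{Ge-Zh17}.

\begin{lemma} \label{3.2}
The group $\Lambda$ is generated by the $B \in \mathcal B(G_0)$ with $|\supp(B)| \le \mathsf r(G) + 1$.
\end{lemma}

\begin{proof}
The subgroup $\Lambda_0$ generated by these sequences contains $n\Z^{G_0}$. Hence it has finite index in $\Lambda$, and it contains every $x \in \Lambda$ with at most $\mathsf r(G)+1$ nonzero coordinates.

Let $p$ be a prime and $K = \langle G_0 \rangle$. The $\mathbb F_p$-vector space $K/pK$ has dimension at most $\mathsf r(G)$, so $K = \langle E \rangle + pK$ for some $E \subset G_0$ with $|E| \le \mathsf r(G)$. Then the index $m$ of $\langle E \rangle$ in $K$ is prime to $p$. For each $g \in G_0 \setminus E$ we have $mg \in \langle E \rangle$, which gives a relation $y^{(g)} \in \Lambda_0$ that is supported on $E \cup \{g\}$ and has $g$-coordinate $m$. For $x \in \Lambda$, the relation $mx - \sum_{g \in G_0 \setminus E} x_g y^{(g)}$ is supported on $E$, and therefore $mx \in \Lambda_0$. Thus $\Lambda/\Lambda_0$ has no element of order $p$. As $p$ was arbitrary, $\Lambda = \Lambda_0$.
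\end{proof}

We come to the main step, which is a reformulation of \cite[Proposition 3.7]{Zh18a}.

\begin{proposition} \label{3.3}
If $G_0$ is an {\rm LCN}-set, then every atom over $G_0$ has cross number $1$.
\end{proposition}

\begin{proof}
Call $B \in \mathcal B(G_0)$ \emph{flat} if it is a (possibly empty) product of atoms of cross number $1$. By induction on $|G_0|$, we may assume that $B$ is flat whenever $\supp(B) \ne G_0$. Lemma \ref{3.1} is available with $\kappa = 1$, and we derive two assertions from it.

\begin{enumerate}
\item[{\bf A1.}] If $B \in \mathcal B(G_0)$ and $|\supp(B)| \le d+1$, then $B$ is flat.
\item[{\bf A2.}] If $B \in \mathcal B(G_0)$, $g \in G_0$, and $BP_g$ is flat, then $B$ is flat.
\end{enumerate}

{\it Proof of {\bf A1.}} Every atom dividing $B$ divides $\prod_{g \in \supp(B)} P_g$, and so it has cross number $1$ by Lemma \ref{3.1}.

\smallskip
{\it Proof of {\bf A2.}} Let $B$ be a counterexample with $|B|$ minimal, and write $BP_g = V_1 \cdots V_t$ with atoms $V_i$ of cross number $1$. Since $B$ is not flat, its support is $G_0$, and so $v = \mathsf v_g(B) \ge 1$. No $V_i$ divides $B$, for otherwise $V_i^{-1}B$ would be a shorter counterexample. But each $V_i$ divides $BP_g$, and hence $\mathsf v_g(V_i) \ge v+1$. Summing over $i$ gives $t(v+1) \le v + n$, and therefore
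\[
2(t-1) \le (v+1)(t-1) \le n - 1 \le 2d \,.
\]
Thus $t \le d+1$. By Lemma \ref{3.1}, all atoms dividing $BP_g$ have cross number $1$. So $B$ is flat, a contradiction.

\smallskip
Now let $U \in \mathcal A(G_0)$. Since $\mathsf r(G) \le d$, Lemma \ref{3.2} and {\bf A1} provide flat sequences $B, B' \in \mathcal B(G_0)$ with $UB = B'$. Then $UB^n = B'B^{n-1}$ is flat, and $B^n$ is a product of atoms $P_g$ with $g \in G_0$. Removing these one at a time by {\bf A2}, we find that $U$ is flat, that is, $\mathsf k(U) = 1$.
\end{proof}

Next we drop the LCN hypothesis. The first two paragraphs of the following proof are close to \cite[Lemma 2.6]{Zh18b}, and the conclusion on subgroups goes back to Schmid \cite[Theorem 3.2]{Sc09}.

\begin{lemma} \label{3.4}
If $U \in \mathcal A(G_0)$ and $\mathsf k(U) \ne 1$, then $d \le n-2$, $\mathsf k(U) = (n-d)/n$, and $C_n^{n-d-1}$ embeds into $G$.
\end{lemma}

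\begin{proof}
Consider any $A \in \mathcal A(G_0)$ with $\mathsf k(A) < 1$. Then $n\mathsf k(A) \ge |A| \ge 2$. By \eqref{eq:power}, $n - n\mathsf k(A)$ is a positive multiple of $d$, and it is at most $n-2 < 2d$. Hence $d \le n-2$ and $\mathsf k(A) = (n-d)/n$. In particular, $A$ has the least cross number among the atoms over $G_0$, and Lemma \ref{3.1} shows that no $P_g$ divides $A^{d+1}$. For $g \in \supp(A)$ this means that
\[
\ord(g) > (d+1) \mathsf v_g(A) > \frac{n}{2} \, \mathsf v_g(A) \,,
\]
whence $\mathsf v_g(A) = 1$ and $\ord(g) = n$. So $A$ consists of $n-d$ distinct elements of order $n$.

If such an $A$ has its support in $\supp(U)$, then it divides $U$ and hence equals $U$. Thus every atom over $\supp(U)$ other than $U$ has cross number at least $1$. By Proposition \ref{3.3}, $\supp(U)$ is not an LCN-set, and so $\mathsf k(U) < 1$. The first paragraph now applies to $U$. We write $U = g_0 g_1 \cdots g_s$, where $s = n-d-1$.

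It remains to show that $g_1, \ldots, g_s$ are independent. Let $V = g_1^{a_1} \cdots g_s^{a_s}$ have sum zero, where $a_1, \ldots, a_s \in [0,n-1]$. Put $h = \max\{a_1, \ldots, a_s\}$ and write $U^h = VW$. The supports of $V$ and $W$ are proper subsets of $\supp(U)$ and hence LCN-sets. By Proposition \ref{3.3}, $V$ and $W$ are products of atoms of cross number $1$. So $\mathsf L(U^h)$ contains $h\mathsf k(U) = h - hd/n$ as well as $h$. Therefore $hd/n \in d\Z$, and this forces $h = 0$.
\end{proof}

We can now compute $\varrho(G,d)$. The corresponding formula for $\rho^*(G,d)$ is part of \cite[Proposition 3.8]{Zh18b}.

\begin{proposition} \label{3.5}
For $d \ge \max\{\mathsf r(G), \lfloor n/2 \rfloor\}$ we have
\[
\varrho(G,d) =
\begin{cases}
n/(n-d) & \text{if $d \le n-2$ and $C_n^{n-d-1}$ embeds into $G$}, \\
1 & \text{otherwise}.
\end{cases}
\]
\end{proposition}

\begin{proof}
Let $c$ denote the right-hand side. By Lemma \ref{2.2}.1 we only have to show that $\varrho(G,d) \le c$. Choose $B_1, B_2, \ldots \in \mathcal B(G)$ such that each $L_k = \mathsf L(B_k)$ lies in one residue class modulo $d$, $\min L_k \to \infty$, and $\max L_k / \min L_k \to \varrho(G,d)$. After passing to a subsequence, there are a nonempty set $G_1 \subset G$ and a constant $M$ such that $\mathsf v_g(B_k) \to \infty$ for all $g \in G_1$, while each $B_k$ has at most $M$ terms outside $G_1$.

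Every $B \in \mathcal B(G_1)$ divides some $B_k$, and then a translate of $\mathsf L(B)$ is contained in $L_k$. Thus $G_1$ is half-factorial modulo $d$, and Lemma \ref{3.4} gives $1/c \le \mathsf k(U) \le 1$ for all $U \in \mathcal A(G_1)$. In a factorization of $B_k$ at most $M$ atoms lie outside $\mathcal A(G_1)$, and each of them has cross number at most $\mathsf D(G)$. Considering a longest and a shortest factorization, we obtain
\[
\frac{\max L_k - M}{c} \le \mathsf k(B_k) \le \min L_k + M \mathsf D(G) \,.
\]
Dividing by $\min L_k$ and letting $k \to \infty$ yields $\varrho(G,d) \le c$.
\end{proof}

\section{Proof of the Main Result} \label{4}

\begin{proof}[Proof of Theorem \ref{1.1}]
The hypotheses imply that $n \ge 3$ and $r \le n-1$. Let $G$ be an abelian group with $\mathcal L(G) = \mathcal L(C_n^r)$. By Lemma \ref{2.1}, $G$ is finite and $\mathsf D(G) = \mathsf D(C_n^r) \ge 3$. For $d \in \N$ we write $\varrho(d) = \varrho(G,d) = \varrho(C_n^r,d)$.

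Proposition \ref{3.5}, applied to $C_n^r$, gives $\varrho(d) = 1$ for all $d \ge n-1$. By Lemma \ref{2.2}, $\exp(G) > n$ would imply $\varrho(\exp(G)-2) > 1$, and $\mathsf r(G) > n-1$ would imply $\varrho(n-1) > 1$. Hence
\begin{equation} \label{eq:bounds}
\exp(G) \le n \quad \text{and} \quad \mathsf r(G) \le n-1 \,.
\end{equation}

\smallskip
\noindent
CASE 1: \ $n \ge 5$.

Put $d_0 = \max\{r, \lfloor n/2 \rfloor\}$, so that $d_0 \le n-3$. Applying Proposition \ref{3.5} to $C_n^r$, we get
\[
\varrho(d_0) \le \frac{n}{n-d_0} = 1 + \frac{d_0}{n-d_0} < 1 + \frac{d_0}{2} \,,
\]
and so $\mathsf r(G) \le d_0$ by Lemma \ref{2.2}.2. In view of \eqref{eq:bounds}, Proposition \ref{3.5} now applies to both groups for every $d \ge d_0$. For $C_n^r$ it gives $\varrho(n-2) > 1$, and for $G$ it then gives $n-2 \le \exp(G)-2$. Thus $\exp(G) = n$.

If $d_0 = r$, then $G$ has exponent $n$ and rank at most $r$, and so it embeds into $C_n^r$. Otherwise $r < \lfloor n/2 \rfloor = d_0$, and hence $n-r-1 \ge d_0$. Then Proposition \ref{3.5} for $C_n^r$ gives $\varrho(n-r-1) > 1$, and for $G$ it shows that $C_n^r$ embeds into $G$. Either way, $G \cong C_n^r$ by Lemma \ref{2.1}.

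\smallskip
\noindent
CASE 2: \ $n \le 4$.

Here $C_n^r$ is one of $C_3^2$, $C_4$, and $C_4^2$, with Davenport constant $5$, $4$, and $7$ respectively. By \eqref{eq:bounds}, $G$ is a $p$-group. If $G \not\cong C_n^r$, then \eqref{eq:olson} and \eqref{eq:bounds} leave only two possibilities for the pair $(C_n^r, G)$, namely $(C_4^2, C_3^3)$ and $(C_4, C_2^3)$. The first is ruled out by Proposition \ref{3.5} and Lemma \ref{2.2}.2, which give
\[
\varrho(C_4^2, 2) = 2 < \frac{7}{3} \le \varrho(C_3^3, 2) \,.
\]
To rule out the second, we show that $\{3,6\}$ is contained in a set of lengths over $C_2^3$ but in none over $C_4$.

Fix a nonzero $e \in C_2^3$, and let $S_1, S_2, S_3$ be the three nontrivial cosets of $\{0,e\}$, viewed as sequences of length two. Each has sum $e$, and $S_iS_j$ is an atom for $i \ne j$. Hence $(S_1S_2)(S_2S_3)(S_3S_1) = (S_1S_2S_3)^2$ is a product of three atoms and also of six atoms.

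Suppose that $B \in \mathcal B(C_4)$ satisfies $\{3,6\} \subset \mathsf L(B)$, and let $g$ generate $C_4$. Every atom other than $0$ has length between $2$ and $4$, so $12 - \mathsf v_0(B) \le |B| \le 12 - 3\mathsf v_0(B)$. Thus $\mathsf v_0(B) = 0$, and $B$ is a product of three atoms of length four and also of six atoms of length two. The only atoms of length four are $g^4$ and $(-g)^4$. So the first factorization shows that $\supp(B) \subset \{g, -g\}$ and $4 \mid \mathsf v_g(B)$, and then the second gives $B = g^6(-g)^6$, a contradiction.
\end{proof}

\end{document}
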